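\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{gonchar}{Gonchar's Theorem}
\newtheorem*{mainthm}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Wh}{\widehat{W}}
\newcommand{\Who}{\widehat{W}^{\mathrm o}}
\newcommand{\ov}{\overline}

\title[A short proof of the generalized Gonchar theorem]
{A short proof of the generalized Gonchar theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 32D15, 32D10}
\keywords{Boundary cross theorem, plurisubharmonic measure, Carleman formula.}

\begin{document}

\begin{abstract}
Pflug and Nguy\^en extended Gonchar's boundary cross theorem to open subsets of
arbitrary complex manifolds. We give a short, self-contained proof of their
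theorem, including the continuity up to the cross and the sharp estimate. The
Hahn--Banach theorem converts the two-constants inequality into a Carleman
formula in each factor, and Fubini's theorem shows that the two formulas
converge to the same function on the whole wedge. No earlier cross theorem is
used, and neither are Poletsky discs or doubly orthogonal bases.
\end{abstract}
\maketitle

\section{Introduction}

The model for the result studied here is the following theorem from
\cite{go1,go2}. The notation is explained in Section 2.

\begin{gonchar}
Consider two Jordan domains $D,G\subset\C$ and nonempty relatively open sets
$A\subset\partial D,$ $B\subset\partial G.$ Assume that $f$ is continuous on
\[
W=((D\cup A)\times B)\cup(A\times(G\cup B))
\]
and holomorphic on each of the slices $D\times\{b\}$ and $\{a\}\times G$
contained in $W.$ Then $f$ has exactly one continuous extension $\hat f$ to the
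subset of $(D\cup A)\times(G\cup B)$ defined by
\[
\omega(z,w):=\omega(z,A,D)+\omega(w,B,G)<1
\]
that is holomorphic in the interior of this set. For bounded $f$ one has
$|\hat f|\le |f|_{A\times B}^{1-\omega}\,|f|_W^{\omega}.$
\end{gonchar}

Earlier results of this kind are due to Malgrange--Zerner, Komatsu,
Dru\.zkowski and Airapetyan--Henkin. The history is told in \cite{nv3}, and
Chapter 8 of \cite{jp} is devoted to boundary cross theorems.

Pflug and Nguy\^en carried Gonchar's Theorem over to pseudoconvex domains in
\cite{pn1}, and then to open subsets of arbitrary complex manifolds in
\cite{pn3}. The proof in \cite{pn3} relies on four substantial results:
Gonchar's Theorem, a mixed cross theorem obtained from doubly orthogonal bases,
Rosay's theorem on holomorphic discs \cite{ro}, and the interior cross theorem
of \cite{nv1}. These are combined through several rounds of slicing and gluing.
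A later approach of Nguy\^en \cite{nv2} handles more general boundary sets and
target spaces. It dispenses with the orthogonal bases, but it still needs Rosay's
theorem and the one-dimensional boundary cross theorem of \cite{pn2}.

The purpose of this note is to prove the theorem of \cite{pn3} without any of
these results. Apart from elementary properties of holomorphic and
plurisubharmonic functions, we use only the theorems of Hahn--Banach, Riesz and
Fubini.

The closest precedent for the method is Gonchar's own proof, which was developed
further in \cite{pn2}. It constructs the extension by means of Carleman's
formula, whose kernel is built from a harmonic conjugate of the harmonic measure.
No such kernel is available on a general manifold. Our observation is that only
two estimates on the Carleman measures are needed, and that measures satisfying
them always exist, by duality. The duality itself is well known from Stechkin's
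problem on the approximation of unbounded functionals (see \cite{ar}; for the
two-constants theorem and optimal recovery in the plane, see \cite{ak}). We have
not found this use of it in the literature on cross theorems. Two further
classical devices appear below: the dyadic summation from Bernstein's inverse
approximation theorems, and Landau's trick of removing a constant by taking
powers.

\section{Statement of the main result and outline of the proof}

We follow the notation of \cite{pn3}. Manifolds are countable at infinity, as
usual. We write $|g|_S:=\sup_S|g|,$ and $\Vert\mu\Vert$ stands for the total
variation of a complex measure $\mu.$

\subsection{Topological hypersurfaces}
A subset $A$ of an $n$-dimensional complex manifold $X$ is a {\it topological
hypersurface} if each of its points lies in a holomorphic chart in which $A$
becomes a graph
\[
\{(z',x_n+iy_n):\ y_n=h(z',x_n)\},
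\]
where $h$ is a continuous real function on an open subset of $\R^{2n-1}.$

We call $(D,A)$ an {\it admissible pair} in $X$ if $D\subset X$ is open and $A$
is a nonempty relatively open subset of $\partial D$ which is a topological
hypersurface. The set $D$ may lie on one side or on both sides of $A.$ If an open
set $U\subset X$ meets $A,$ then $(D\cap U,A\cap U)$ is again admissible.

\subsection{Plurisubharmonic measure}
Let $\Uc(A,D)$ be the family of plurisubharmonic functions $u\le1$ on $D$ with
$\limsup_{D\ni z\to a}u(z)\le0$ for every $a\in A.$ On $D,$ the
{\it plurisubharmonic measure} $\omega(\cdot,A,D)$ is the upper semicontinuous
regularization of $\sup\{u:\ u\in\Uc(A,D)\}.$ It is plurisubharmonic and takes
values in $[0,1].$ At a point of $A$ it is defined as the upper limit of its
values on $D.$

\subsection{The cross and its wedge}
Given admissible pairs $(D,A)$ and $(G,B),$ set
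$\omega(z,w):=\omega(z,A,D)+\omega(w,B,G)$ and
\begin{align*}
W&:=((D\cup A)\times B)\cup(A\times(G\cup B)),\\
\Wh&:=\{(z,w)\in(D\cup A)\times(G\cup B):\ \omega(z,w)<1\},\\
\Who&:=\Wh\cap(D\times G)=\Wh\setminus W.
\end{align*}
The set $W$ is the {\it cross} and $\Wh$ is its {\it wedge}.

\subsection{The theorem and the plan of its proof}

\begin{mainthm}[Pflug--Nguy\^en \cite{pn3}]
Let $(D,A)$ and $(G,B)$ be admissible pairs in complex manifolds $X$ and $Y.$
Assume that a function $f:W\to\C$ has the following properties:
\begin{itemize}
\item[(i)] $f(\cdot,b)\in\Cc(D\cup A)\cap\Oc(D)$ for each $b\in B,$ and
$f(a,\cdot)\in\Cc(G\cup B)\cap\Oc(G)$ for each $a\in A;$
\item[(ii)] $f$ is bounded near each point of $W;$
\item[(iii)] the restriction of $f$ to $A\times B$ is continuous.
\end{itemize}
Then exactly one function $\hat f\in\Cc(\Wh)\cap\Oc(\Who)$ agrees with $f$ on
$W\cap\Wh.$ When $f$ is bounded, it satisfies
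\begin{equation}\label{eq_main}
|\hat f(z,w)|\le|f|_{A\times B}^{1-\omega(z,w)}\,|f|_W^{\omega(z,w)},
\qquad(z,w)\in\Wh.
\end{equation}
\end{mainthm}

In \cite{pn3} the agreement is written as ``$\hat f=f$ on $W$''. If every
component of $D$ has a boundary point in $A,$ and likewise for $G$ and $B,$ then
$W\subset\Wh$ by Proposition \ref{prop_barrier} and the maximum principle. On a
component without such a point the plurisubharmonic measure is identically $1,$
so in general the equality has to be read on $W\cap\Wh.$

Here is the idea of the proof. Suppose that $f$ is bounded and that everything is
relatively compact. Fix $(z,w)$ and put $\alpha=\omega(z,A,D),$
$\beta=\omega(w,B,G).$ By duality, there is a measure $\mu_k$ on $\ov A,$ of
total variation at most $2^{k\alpha},$ which reproduces the values of holomorphic
functions at $z$ up to an error of order $2^{-k(1-\alpha)}.$ There is a similar
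measure $\nu_k$ on $\ov B$ for the point $w.$ The two integrals
\[
\int f(z,b)\,d\nu_k(b)\qquad\text{and}\qquad\int f(a,w)\,d\mu_k(a)
\]
then differ from $\iint f\,d\mu_k\,d\nu_k$ by $O(2^{-k(1-\alpha-\beta)}),$ and
this remains true if $\nu_k$ is replaced by $\nu_{k+1}.$ Hence they converge to a
common limit as soon as $\alpha+\beta<1.$ The first integral is holomorphic in
$z$ and the second in $w,$ so the limit is the desired extension.

Section 3 provides the measures, Section 4 carries out this argument, and
Section 5 removes the compactness assumption by exhaustion.

\section{Preparatory results}

Throughout this section $(D,A)$ is an admissible pair. Propositions
\ref{prop_barrier}--\ref{prop_unique} are known (compare Section 3 of
\cite{pn3}); we include direct proofs.

\subsection{Boundary values of the plurisubharmonic measure}
The hypersurface assumption is used only in the following barrier argument.

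\begin{prop}\label{prop_barrier}
For every $a\in A$ we have $\lim_{D\ni z\to a}\omega(z,A,D)=0.$ Consequently,
$\omega(\cdot,A,D)$ vanishes on $A,$ is upper semicontinuous on $D\cup A,$ and
restricts on $D$ to the largest element of $\Uc(A,D).$
\end{prop}

\begin{proof}
Work in a chart as in Subsection 2.1, with $a=0,$ and put
$\rho(z):=y_n-h(z',x_n).$ Take $r>0$ so small that the ball $V=\{|z|<3r\}$ lies
in the chart, $\rho$ is defined on $V,$ and
\[
V\cap\partial D=V\cap A=\{z\in V:\ \rho(z)=0\}.
\]
Let $p=(p',p_n)\in D$ satisfy $|p|<r$ and $|\rho(p)|<r.$ Then $\rho(p)\neq0;$
denote its sign by $\sigma.$ The affine map
\[
\phi(t):=\big(p',\ p_n-i\rho(p)+i\sigma rt\big)
\]
sends the closed unit disc into $V.$ It satisfies $\sigma\rho(\phi(t))=rt$ for
real $t,$ and $\phi(t_0)=p$ for $t_0:=|\rho(p)|/r.$ Hence the open set
\[
T:=\{t\in\C:\ |t|<1,\ \phi(t)\in D,\ \sigma\rho(\phi(t))>0\}
\]
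contains $t_0$ and does not meet $(-\infty,0].$ If $t\in\partial T$ and $|t|<1,$
then $\phi(t)\in\partial D$ or $\rho(\phi(t))=0;$ in both cases $\phi(t)\in A.$

With the principal branch of the root, $v(t):=2\operatorname{Re}t^{1/3}$ is
harmonic on $T$ and $v(t)\ge|t|^{1/3}.$ So for $u\in\Uc(A,D)$ the subharmonic
function $u\circ\phi-v$ has upper limit at most $0$ at every point of
$\partial T.$ The maximum principle gives
\[
u(p)\le v(t_0)=2\big(|\rho(p)|/r\big)^{1/3}.
\]
The right-hand side is continuous in $p$ and independent of $u,$ so it also
bounds $\omega(p,A,D).$ It tends to $0$ as $p\to a.$
\end{proof}

\subsection{The two-constants inequality and uniqueness}

\begin{prop}\label{prop_two}
Let $g\in\Cc(D\cup A)\cap\Oc(D)$ be bounded, and let $z\in D\cup A$ satisfy
$\alpha:=\omega(z,A,D)<1.$ Then $|g(z)|\le|g|_A^{1-\alpha}|g|_D^{\alpha}.$
\end{prop}

\begin{proof}
This is trivial for $z\in A.$ If $|g|_A<m<M$ and $|g|_D<M,$ then
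$\log(|g|/m)/\log(M/m)$ belongs to $\Uc(A,D).$ Thus
$|g(z)|\le m^{1-\alpha}M^\alpha$ for $z\in D.$ Let $m\searrow|g|_A$ and then
$M\searrow|g|_D.$
\end{proof}

\begin{prop}\label{prop_unique}
Let $(G,B)$ be a second admissible pair. If $F\in\Cc(\Wh)\cap\Oc(\Who)$ vanishes
on $W\cap\Wh,$ then $F\equiv0.$
\end{prop}

\begin{proof}
Fix $w\in G$ with $c:=1-\omega(w,B,G)>0.$ Write $\alpha:=\omega(\cdot,A,D)$ and
$\Omega:=\{z\in D:\ \alpha(z)<c\}.$ The function $g:=F(\cdot,w)$ is continuous on
$\Omega\cup A,$ holomorphic on $\Omega$ and zero on $A.$ We must show that
$g\equiv0.$

By Proposition \ref{prop_barrier}, each $a\in A$ has an open neighborhood $U$
such that $D\cap U\subset\Omega$ and $g$ is bounded on $D\cap U.$ Propositions
\ref{prop_barrier} and \ref{prop_two}, applied to $(D\cap U,A\cap U),$ show that
$g$ vanishes at all points of $D$ close to $a.$

Suppose that $g\not\equiv0$ on a component $\Omega_0$ of $\Omega.$ By the identity
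theorem, $\ov{\Omega_0}\cap A=\varnothing.$ Define $u:=c$ on $\Omega_0$ and
$u:=\alpha$ on $D\setminus\Omega_0.$ Since $\alpha\ge c$ on
$D\cap\partial\Omega_0,$ the function $u$ is upper semicontinuous. It satisfies
the local sub-mean value inequalities on $\Omega_0,$ where it is constant. It
also satisfies them at the other points, because there $u=\alpha,$ while
$u\ge\alpha$ everywhere. Finally $u\le1,$ and $u=\alpha$ near $A.$ Hence
$u\in\Uc(A,D),$ so $u\le\alpha.$ This is false on $\Omega_0.$
\end{proof}

\subsection{A Carleman formula by duality}

\begin{prop}\label{prop_carleman}
Assume that $\ov D$ is compact, and let $z\in D\cup A$ satisfy
$\alpha:=\omega(z,A,D)<1.$ For every integer $k\ge0$ there is a complex Borel
measure $\mu_k^z$ on $\ov A$ such that
\begin{equation}\label{eq_carleman}
\Vert\mu_k^z\Vert\le2^{k\alpha}\qquad\text{and}\qquad
\Big|g(z)-\int_{\ov A}g\,d\mu_k^z\Big|\le2^{-k(1-\alpha)}|g|_D
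\end{equation}
for all $g\in H:=\Cc(\ov D)\cap\Oc(D).$
\end{prop}

\begin{proof}
Equip $\Cc(\ov A)\oplus H$ with the norm
\[
N(\varphi,g):=2^{k\alpha}|\varphi|_{\ov A}+2^{-k(1-\alpha)}|g|_D.
\]
For $g\in H,$ Proposition \ref{prop_two} gives
\[
|g(z)|\le\big(2^{k\alpha}|g|_A\big)^{1-\alpha}
\big(2^{-k(1-\alpha)}|g|_D\big)^{\alpha}\le N(g|_{\ov A},g).
\]
By the Hahn--Banach theorem, the functional $(g|_{\ov A},g)\mapsto g(z)$ extends
to a linear functional $\Lambda$ on $\Cc(\ov A)\oplus H$ with $|\Lambda|\le N.$
By the Riesz representation theorem, $\Lambda(\varphi,0)=\int\varphi\,d\mu_k^z$
for a measure with $\Vert\mu_k^z\Vert\le2^{k\alpha}.$ The second inequality holds
because $g(z)-\int g\,d\mu_k^z=\Lambda(0,g).$
\end{proof}

The measures are chosen separately for each $z.$ No regularity of the map
$z\mapsto\mu_k^z,$ not even measurability, will be needed.

\section{Part 1 of the proof: the compact case}

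\begin{thm}\label{thm_compact}
Let $(D,A)$ and $(G,B)$ be admissible pairs with $\ov D$ and $\ov G$ compact. Let
$f$ be a bounded function on $K:=(\ov D\times\ov B)\cup(\ov A\times\ov G)$ whose
restriction to $\ov A\times\ov B$ is continuous. Assume that
\[
f(\cdot,b)\in\Cc(\ov D)\cap\Oc(D)\quad(b\in\ov B),\qquad
f(a,\cdot)\in\Cc(\ov G)\cap\Oc(G)\quad(a\in\ov A).
\]
Put $m:=|f|_{\ov A\times\ov B}$ and $M:=|f|_K.$ Then there is
$\hat f\in\Cc(\Wh)\cap\Oc(\Who)$ such that $\hat f=f$ on $W\cap\Wh$ and
$|\hat f|\le m^{1-\omega}M^{\omega}$ on $\Wh.$
\end{thm}

\begin{proof}
We may assume that $M>0.$ We use the abbreviations
\[
\alpha=\omega(z,A,D),\qquad\beta=\omega(w,B,G),\qquad\gamma=1-\alpha-\beta,
\]
and we set $D^*:=\{z\in D\cup A:\ \alpha<1\}$ and
$G^*:=\{w\in G\cup B:\ \beta<1\}.$ By Proposition \ref{prop_barrier}, $\gamma$ is
lower semicontinuous. Note that $\Wh=\{\gamma>0\}\subset D^*\times G^*.$

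\smallskip
\noindent{\bf Step 1: The map $z\mapsto f(z,\cdot)$ is continuous from $D^*$ to
$\Cc(\ov B).$}

For $z\in D^*$ and $b,b'\in\ov B,$ Proposition \ref{prop_two} gives
\[
|f(z,b)-f(z,b')|\le|f(\cdot,b)-f(\cdot,b')|_A^{1-\alpha}(2M)^\alpha.
\]
Since $f$ is uniformly continuous on $\ov A\times\ov B,$ it follows that
$f(z,\cdot)\in\Cc(\ov B).$

Continuity of the map at the points of $D^*\cap D$ follows from the Cauchy
estimates, as $|f|\le M.$ Let now $a_0\in A$ and $\epsilon>0.$ Choose an open
neighborhood $U$ of $a_0$ such that $|f(a,b)-f(a_0,b)|\le\epsilon$ for all
$a\in A\cap U$ and $b\in\ov B.$ By Proposition \ref{prop_barrier},
$\theta(z):=\omega(z,A\cap U,D\cap U)$ tends to $0$ as $z\to a_0$ in $D\cup A.$
For $z$ near $a_0,$ Proposition \ref{prop_two} applied to the functions
$f(\cdot,b)-f(a_0,b)$ yields
\[
|f(z,\cdot)-f(a_0,\cdot)|_{\ov B}\le\epsilon^{1-\theta(z)}(2M)^{\theta(z)}.
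\]
The right-hand side tends to $\epsilon,$ which proves continuity at $a_0.$

By symmetry, $w\mapsto f(\cdot,w)$ is continuous from $G^*$ to $\Cc(\ov A).$

\smallskip
\noindent{\bf Step 2: Construction of $\hat f.$}

For $z\in D^*$ and $w\in G^*,$ fix measures $\mu_k^z$ on $\ov A$ and $\nu_k^w$ on
$\ov B$ as in Proposition \ref{prop_carleman}. Define
\[
P_k(z,w):=\int_{\ov B}f(z,b)\,d\nu_k^w(b),\qquad
Q_k(z,w):=\int_{\ov A}f(a,w)\,d\mu_k^z(a).
\]
By Step 1, $P_k(\cdot,w)$ is well defined and continuous on $D^*.$
Differentiation under the integral sign shows that it is holomorphic on
$D^*\cap D.$ In the same way, $Q_k(z,\cdot)$ is continuous on $G^*$ and
holomorphic on $G^*\cap G.$

Let $I$ be the integral of $f$ over $\ov A\times\ov B$ with respect to
$\mu_k^z\otimes\nu_l^w.$ By Fubini's theorem it can be computed in either order.
Apply \eqref{eq_carleman} to $f(\cdot,b)$ and integrate against $\nu_l^w;$ then
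do the same with the roles of the variables exchanged. We obtain
\[
|P_l(z,w)-I|\le M\,2^{-k(1-\alpha)}2^{l\beta},\qquad
|Q_k(z,w)-I|\le M\,2^{-l(1-\beta)}2^{k\alpha}.
\]
This gives the key inequality
\begin{equation}\label{eq_key}
|P_l-Q_k|\le M\,(2^{-k}+2^{-l})\,2^{k\alpha+l\beta},\qquad k,l\ge0.
\end{equation}
In particular $|P_k-Q_k|\le2M2^{-k\gamma},$ while $|P_{k+1}-Q_k|$ and
$|Q_{k+1}-P_k|$ are at most $3M2^{-k\gamma}.$ Therefore $|P_{k+1}-P_k|$ and
$|Q_{k+1}-Q_k|$ are at most $5M2^{-k\gamma}.$ It follows that on $\Wh$ the
sequences $(P_k)$ and $(Q_k)$ have a common limit $\hat f,$ and that
\begin{equation}\label{eq_rate}
\max\big\{|\hat f-P_k|,\ |\hat f-Q_k|\big\}\le C_\gamma M\,2^{-k\gamma},
\qquad C_\gamma:=\frac5{1-2^{-\gamma}}.
\end{equation}

If $(a,w)\in\Wh$ and $a\in A,$ then Proposition \ref{prop_carleman} applied to
$f(a,\cdot)$ shows that $P_k(a,w)\to f(a,w).$ Similarly $Q_k(z,b)\to f(z,b)$ if
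$(z,b)\in\Wh$ and $b\in B.$ Thus $\hat f=f$ on $W\cap\Wh.$

\smallskip
\noindent{\bf Step 3: $\hat f\in\Cc(\Wh)\cap\Oc(\Who).$}

Fix $(z_0,w_0)\in\Wh.$ Choose $\delta>0$ and an open product neighborhood
$U\times V$ of this point in $(D\cup A)\times(G\cup B)$ on which
$\gamma\ge\delta.$ By \eqref{eq_rate}, both sequences converge uniformly on
$U\times V.$ So on this set $\hat f$ inherits from $P_k$ its continuity and
interior holomorphicity in $z,$ and from $Q_k$ the same properties in $w.$

Since $\Vert\nu_k^w\Vert\le2^k,$ it also follows from \eqref{eq_rate} that, for
$(z,w)\in U\times V,$
\[
|\hat f(z,w)-\hat f(z_0,w)|\le
2^k|f(z,\cdot)-f(z_0,\cdot)|_{\ov B}+2C_\delta M\,2^{-k\delta}.
\]
Choosing first $k$ large and then using Step 1, we see that
$\hat f(z,w)\to\hat f(z_0,w)$ as $z\to z_0,$ uniformly in $w\in V.$ As
$\hat f(z_0,\cdot)$ is continuous, $\hat f$ is continuous at $(z_0,w_0).$ On
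$\Who$ the function $\hat f$ is thus continuous and separately holomorphic, hence
holomorphic by Cauchy's formula.

\smallskip
\noindent{\bf Step 4: The estimate.}

Proposition \ref{prop_two} gives $|f(z,b)|\le m^{1-\alpha}M^\alpha$ for
$z\in D^*$ and $b\in\ov B.$ Hence $|P_k|\le2^{k\beta}m^{1-\alpha}M^\alpha.$ If
$m=0,$ then $\hat f=0.$ Otherwise choose $k\ge0$ with $2^k\le M/m<2^{k+1}.$ Then
\eqref{eq_rate} yields
\begin{equation}\label{eq_rough}
|\hat f|\le(1+2C_\gamma)\,m^\gamma M^{1-\gamma}\qquad\text{on }\Wh.
\end{equation}
For every integer $q\ge1,$ the function $f^q$ satisfies the hypotheses of the
theorem, with $m^q$ and $M^q$ in place of $m$ and $M.$ By Proposition
\ref{prop_unique}, the extension that Steps 1--3 produce for $f^q$ is
$(\hat f)^q.$ Applying \eqref{eq_rough} to $f^q,$ we get
\[
|\hat f|\le(1+2C_\gamma)^{1/q}\,m^\gamma M^{1-\gamma}.
\]
It remains to let $q\to\infty$ and to recall that $\gamma=1-\omega(z,w).$
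\end{proof}

\section{Proof of the Main Theorem}

Uniqueness is Proposition \ref{prop_unique}, so we turn to existence.

The set $X':=X\setminus(\partial D\setminus A)$ is open, and
$X'\cap\ov D=D\cup A.$ Write $X'$ as an increasing union of open sets
$U_j\Subset X'$ that meet $A,$ and put
\[
D_j:=D\cap U_j,\qquad A_j:=A\cap U_j.
\]
The pair $(D_j,A_j)$ is admissible, and the sets $\ov{D_j}\subset D\cup A$ and
$\ov{A_j}\subset A$ are compact. We claim that
\begin{equation}\label{eq_exhaust}
\omega(z,A_j,D_j)\searrow\omega(z,A,D),\qquad z\in D\cup A,
\end{equation}
where the left-hand side is defined for all large $j.$

On $A$ both sides vanish. By Proposition \ref{prop_barrier}, the restrictions of
$\omega(\cdot,A_{j+1},D_{j+1})$ and of $\omega(\cdot,A,D)$ to $D_j$ belong to
$\Uc(A_j,D_j).$ So on $D$ the sequence decreases to a plurisubharmonic function
$u$ with $\omega(\cdot,A,D)\le u\le1.$ Each $a\in A$ lies in some $A_j,$ and near
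$a$ we have $u\le\omega(\cdot,A_j,D_j),$ which tends to $0$ at $a.$ Hence
$u\in\Uc(A,D),$ and \eqref{eq_exhaust} follows.

Define $(G_j,B_j)$ in the same manner. Let $\omega_j$ and $\Wh_j$ be associated
with $(D_j,A_j)$ and $(G_j,B_j)$ as in Subsection 2.3. The sets $\Wh_j$ are open
in $(D\cup A)\times(G\cup B).$ By \eqref{eq_exhaust} and its analogue for $G,$
they increase to $\Wh.$

The set $(\ov{D_j}\times\ov{B_j})\cup(\ov{A_j}\times\ov{G_j})$ is a compact subset
of $W,$ so $f$ is bounded on it by (ii). The other hypotheses of Theorem
\ref{thm_compact} follow from (i) and (iii). We obtain functions $\hat f_j$ that
are continuous on $\Wh_j,$ holomorphic on $\Wh_j\cap(D\times G),$ and equal to
$f$ on $W\cap\Wh_j.$ By Proposition \ref{prop_unique}, $\hat f_{j+1}=\hat f_j$ on
$\Wh_j.$ Together they therefore define a function
$\hat f\in\Cc(\Wh)\cap\Oc(\Who)$ that agrees with $f$ on $W\cap\Wh.$

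Finally, let $f$ be bounded and let $(z,w)\in\Wh.$ For all large $j,$ Theorem
\ref{thm_compact} gives
\[
|\hat f(z,w)|\le|f|_{A\times B}^{1-\omega_j(z,w)}\,|f|_W^{\omega_j(z,w)}.
\]
Letting $j\to\infty,$ we obtain \eqref{eq_main}. \qed

\end{document}
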